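\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\of}{\omega_{\mathrm{SRF}}}
\newcommand{\ofy}{\omega_{\mathrm{SRF},y}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of metric collapsing]{A short proof of metric collapsing for the K\"ahler-Ricci flow and Ricci-flat metrics}
\author{Claude}
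\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Tosatti-Weinkove-Yang on the collapsing of the K\"ahler-Ricci flow and of Ricci-flat K\"ahler metrics on Calabi-Yau fiber spaces. All of them, including exponential convergence when there are no singular fibers, follow from one estimate which is local on the base. It bounds the difference between the metric and its model by a power of the sup norm of the potential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper gives a simpler proof of the three main theorems of Tosatti-Weinkove-Yang \cite{TWY}.

Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $N=n+m$, with $n,m>0$. Let $\pi:X\to B$ be a fiber space, that is, a holomorphic surjection with connected fibers onto an irreducible normal variety, with $\dim B=m$. Let $S'\subset B$ consist of the singular points of $B$ and the critical values of $\pi$, and put $S=\pi^{-1}(S')$. In our settings the fibers $X_y=\pi^{-1}(y)$ with $y\notin S'$ are Calabi-Yau, and $\ofy$ denotes the Ricci-flat K\"ahler metric in the class $[\omega_0|_{X_y}]$ \cite{Ya}. We identify functions and forms on $B$ with their pullbacks.

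Two natural families of metrics $\omega(t)$ shrink the fibers as $t\to\infty$: solutions of the K\"ahler-Ricci flow, and Ricci-flat metrics in degenerating classes. Song-Tian \cite{ST,ST2}, Tosatti \cite{To} and Fong-Zhang \cite{FZ} proved that, locally away from $S$, these metrics are uniformly equivalent to a collapsing model and their potentials converge to the potential of a canonical metric $\omega_B$ on the base. The equations lose ellipticity in the limit, so standard regularity theory does not turn this into convergence of the metrics. That step is the content of \cite{TWY}; see also the exposition in \cite{To2}.

The convergence was later improved to $C^\alpha$ by Hein-Tosatti \cite{HT} and Chu-Lee \cite{CL}, and to $C^\infty$ by Hein-Tosatti \cite{HT2} and Hein-Lee-Tosatti \cite{HLT}, using much longer blow-up arguments. The results of \cite{TWY} remain an input to \cite{HLT}, and to the recent proof of Gromov-Hausdorff convergence of the flow by Lee-Tosatti-Zhang \cite{LTZ}.

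\subsection{Collapsing along the K\"ahler-Ricci flow}
Consider the flow
\begin{equation}\label{krf}
\frac{\de}{\de t}\omega=-\Ric(\omega)-\omega
\end{equation}
with $\omega(0)=\omega_0$. In both of the following theorems it exists for all time \cite{TZ}, and $\omega_B$ is the twisted K\"ahler-Einstein metric of Song-Tian \cite{ST2}. On $B\setminus S'$ this metric solves $\Ric(\omega_B)=-\omega_B+\omega_{\mathrm{WP}}$, where $\omega_{\mathrm{WP}}$ is the Weil-Petersson form. Norms on $X_y$ are taken with respect to $\omega_0|_{X_y}$.

\begin{theorem}\label{main1}
Suppose that $B$ is a compact K\"ahler manifold with $c_1(B)<0$ and that $\pi$ is a submersion with Calabi-Yau fibers. Then for each $k\ge0$ there are $C,\eta>0$ such that the solution of \eqref{krf} satisfies:
\begin{enumerate}
\item[(i)] $\|\omega-\omega_B\|_{C^0(X,\omega_0)}\le Ce^{-\eta t}$ for all $t\ge0$.
\item[(ii)] $\|e^t\omega|_{X_y}-\ofy\|_{C^k(X_y)}\le Ce^{-\eta t}$ for all $t\ge 0$ and $y\in B$.
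\item[(iii)] $(X,\omega)\to(B,\omega_B)$ in the Gromov-Hausdorff sense as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Suppose that $K_X$ is semiample with $0<\kappa(X)<\dim X$, and that $\pi$ is defined by the sections of $K_X^\ell$ for $\ell$ large and divisible. Then as $t\to\infty$ the solution of \eqref{krf} satisfies:
\begin{enumerate}
\item[(i)] $\|\omega-\omega_B\|_{C^0(K,\omega_0)}\to0$ for every compact $K\subset X\setminus S$.
\item[(ii)] $\sup_{y\in K'}\|e^t\omega|_{X_y}-\ofy\|_{C^k(X_y)}\to0$ for every compact $K'\subset B\setminus S'$ and every $k\ge 0$.
\end{enumerate}
\end{theorem}

\subsection{Collapsing of Ricci-flat metrics}\label{introcy}
Now suppose that $\omega_0$ is Ricci-flat and that $B$ is a subvariety of a compact K\"ahler manifold $(Z,\omega_Z)$. Put $\chi=\pi^*\omega_Z$, and let $\omega=\omega(t)$ be the Ricci-flat K\"ahler metric in the class $[\chi]+e^{-t}[\omega_0]$. Here $\omega_B$ is the metric on $B\setminus S'$ with $\Ric(\omega_B)=\omega_{\mathrm{WP}}$ constructed in \cite{ST2,To} (see Section \ref{sectcy}).

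\begin{theorem}\label{main3}
Conclusions (i) and (ii) of Theorem \ref{main2} hold for these Ricci-flat metrics.
\end{theorem}

These are Theorems 1.1, 1.2 and 1.3 of \cite{TWY}, except that there the convergence on the fibers is in $C^0$ uniformly in $y$, and in $C^\alpha$ for each $y$. The improvement to $C^k$ is due to Tosatti-Zhang \cite{ToZ}.

\subsection{Remarks on the proofs}
We start from the same earlier results as \cite{TWY}, namely the uniform equivalence and the convergence of potentials. They are stated in Propositions \ref{knownflow} and \ref{knowncy}. Beyond these we quote only the Schwarz Lemma computation and the usual interior estimates for non-collapsing metrics on a Euclidean ball. No result of \cite{TWY} or of later papers is used.

Write $\omega=\ti\omega+\ddbar\psi$, where $\ti\omega$ is the model metric. In \cite{TWY} the trace $\tr{\omega}{\omega_B}$ is estimated with a barrier of the form $\psi+\dot\psi$, so one must first show that $\dot\psi\to0$. For the flow this uses the scalar curvature bound of Song-Tian \cite{ST3}. For Ricci-flat metrics it uses two derivatives of the family in $t$, a diameter bound and a bound for the Green's function. The maximum principle is then applied on all of $X$, which requires weights along $S$ and growth estimates for $\omega_B$ and its curvature near $S'$.

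Our main observation is that $\psi$ itself is a sufficient barrier. Up to small errors, the strict concavity of $\log\det$ gives
$$L\psi\ge c\,|\omega-\ti\omega|^2_\omega,$$
where $L$ is $\de_t-\Delta$ or $-\Delta$. This forces a small upper bound on any quantity $P$ with $LP\le C$ and $P\le C|\omega-\ti\omega|_\omega$, by an argument over a single ball in the base. We apply it once, to the sum of $\tr{\omega}{\omega_B}-m$ and the logarithm of the volume ratio. None of the ingredients listed in the previous paragraph is needed.

Two integrations by parts then finish the proof. The first shows that the vertical gradient of $e^t\psi$ is small in $L^2$. The second shows that every component of $\omega-\ti\omega$ with a fiber index is small. They replace the separate arguments of \cite{TWY} for the volume form and the trace on the fibers, and they also control the mixed base-fiber components (see Remark \ref{mixed}).

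Several of the devices are borrowed. Multiplying a small barrier by a large factor comes from \cite{TWY0} and \cite[Lemma 2.8]{TWY}; see also Jian-Shi \cite{JS}. Bounding the fiber volume form by the Schwarz Lemma is done in \cite{To,TWY}. The first integration by parts is Calabi's uniqueness argument \cite{Ca}. Obtaining derivative bounds by stretching the base is due to Tosatti-Zhang \cite{ToZ}.

\medskip

Section \ref{sectlocal} contains the local estimate, which is the whole of the analysis. We deduce Theorems \ref{main1} and \ref{main2} from it in Section \ref{sectflow}, and Theorem \ref{main3} in Section \ref{sectcy}.

\section{A local collapsing estimate}\label{sectlocal}

\subsection{The local setting}
Let $D_r\subset\mathbb{C}^m$ be the ball of radius $r$ about the origin. Let $\pi:U\to D_4$ be a proper holomorphic submersion with connected $n$-dimensional fibers $X_y$, and put $K_r=\pi^{-1}(\ov{D_r})$. Fix a K\"ahler metric $\omega_B$ on $D_4$ and a smooth closed real $(1,1)$-form $\omega_F$ on $U$ which is positive on the fibers. Define
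$$\ti\omega=\omega_B+e^{-t}\omega_F,\qquad \Omega=\binom{N}{n}\omega_F^n\wedge\omega_B^m.$$
For a large constant $C_0$ the form $\omega_1=\omega_F+C_0\omega_B$ is K\"ahler on $K_3$, and
\begin{equation}\label{model}
\ti\omega=(1-C_0e^{-t})\omega_B+e^{-t}\omega_1.
\end{equation}
Thus for large $t$ the form $\ti\omega$ is K\"ahler on $K_3$ and uniformly equivalent to $\omega_B+e^{-t}\omega_1$. In this section, norms on $X_y$ refer to $\omega_F|_{X_y}$.

\begin{theorem}\label{local}
Let $\omega=\ti\omega+\ddbar\psi$ be a family of K\"ahler metrics on $U$, and put $h=\log(e^{nt}\omega^N/\Omega)$. Suppose that for some constant $\Lambda$ and all large $t$,
\begin{equation}\label{equiv}
\Lambda^{-1}\ti\omega\le\omega\le\Lambda\ti\omega\quad\text{on }K_3,
\end{equation}
and that one of the following holds:
\begin{enumerate}
\item[(a)] $\omega$ solves \eqref{krf}, and $h=\dot\psi+\psi$.
\item[(b)] Each $\omega(t)$ is Ricci-flat, $h$ depends only on $t$, and $h=O(e^{-t})$.
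\end{enumerate}
Put $\ve(t)=e^{-t}+\sup_{K_3\times[t-1,t]}|\psi|$. Then there are constants $C,C_k$ such that for all large $t$,
\begin{gather}
\sup_{K_1}|\omega-\ti\omega|_\omega\le C\ve(t)^{1/(12N+24)},\label{goal}\\
\sup_{y\in \ov{D_1}}\|e^t\omega|_{X_y}\|_{C^k(X_y)}\le C_k,\quad k\ge1.\label{fiberCk}
\end{gather}
\end{theorem}

In the proof, $t$ is large, and $C,c$ denote positive constants independent of $t$ and of the point. We may assume $\ve(t)\le1$ when proving \eqref{goal}, since otherwise it follows from \eqref{equiv}.

\subsection{Preliminary estimates}
Define
$$E=|\omega-\ti\omega|_\omega,\qquad P=\tr{\omega}{\omega_B}-m+h,\qquad V=e^{-t}\tr{\omega}{\omega_F}-n.$$
Let $\Delta=\tr{\omega}{\ddbar}$. Put $L=\de_t-\Delta$ in case (a), and $L=-\Delta$ in case (b).

\begin{lemma}\label{prelim}
On $K_3$ we have
\begin{gather}
cE^2\le P+V+Ce^{-t},\qquad |P|\le CE+Ce^{-t},\label{alg}\\
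L\psi\ge cE^2-|\psi|-Ce^{-t},\qquad LP\le C.\label{diff}
\end{gather}
\end{lemma}

\begin{proof}
Expanding $\ti\omega^N$ and $\ti\omega^{N-1}\wedge\omega_B$ gives $e^{nt}\ti\omega^N=(1+O(e^{-t}))\Omega$ and $\tr{\ti\omega}{\omega_B}=m+O(e^{-t})$. Let $\lambda_1,\dots,\lambda_N\in[\Lambda^{-1},\Lambda]$ be the eigenvalues of $\ti\omega$ with respect to $\omega$. Then $E^2=\sum(\lambda_i-1)^2$ and $h=-\sum\log\lambda_i+O(e^{-t})$, so
$$P+V=\tr{\omega}{\ti\omega}-N+h=\sum_i(\lambda_i-1-\log\lambda_i)+O(e^{-t}).$$
Since $\lambda-1-\log\lambda\ge c(\lambda-1)^2$ on $[\Lambda^{-1},\Lambda]$, the first inequality of \eqref{alg} follows. The second holds because $|\log\lambda_i|\le CE$ and $|\tr{\omega}{\omega_B}-\tr{\ti\omega}{\omega_B}|\le CE$.

Next, $\Delta\psi=N-\tr{\omega}{\ti\omega}$. Hence $L\psi=P+V-\psi$ in case (a) and $L\psi=P+V-h$ in case (b), which gives the first inequality of \eqref{diff}.

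In both cases the pointwise Schwarz Lemma computation (\cite{Ya2}, \cite[Section 4]{ST}) gives
$$L\,\tr{\omega}{\omega_B}\le\tr{\omega}{\omega_B}+C(\tr{\omega}{\omega_B})^2,$$
with $C$ depending on the curvature of $\omega_B$ on $\ov{D_3}$. The right side is bounded by \eqref{equiv}. It remains to bound $Lh$, which is zero in case (b). In case (a) we have $\dot\omega+\omega=\omega_B+\ddbar h$, so
$$Lh=n+\tr{\omega}{\dot\omega}-\Delta h=\tr{\omega}{\omega_B}-m\le C.\qedhere$$
\end{proof}

We now stretch the base, following \cite{ToZ}. Around each $x\in K_1$ choose holomorphic coordinates $(z,w)\in\mathbb{C}^m\times\mathbb{C}^n$ centered at $x$, with $\pi(z,w)=\pi(x)+z$. Taking translates of finitely many charts, we may assume that they are defined on a closed ball of fixed radius $2r_0<1$, and that all bounds for the fixed forms are uniform in $x$. Given a time $t_0$, put
$$\Phi(z,w)=(e^{-t_0/2}z,w),\qquad G=\Phi^*\big(e^{t_0}\omega(t_0)\big).$$

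\begin{lemma}\label{stretch}
On the ball of radius $r_0$, the metric $G$ is equivalent to the Euclidean metric $\omega_E$ and bounded in every $C^k$ norm, uniformly in $x$ and $t_0$.
\end{lemma}

\begin{proof}
We use the standard interior estimate \cite[Corollary 1.2]{ShW}. It says that if a solution of $\de_s\omega=-\Ric(\omega)$ lies between $A^{-1}\omega_E$ and $A\omega_E$ on the closed ball of radius $2r_0$ for a unit interval of time, then at the final time its $C^k$ norm on the ball of radius $r_0$ is bounded in terms of $k,A,r_0,N$.

By \eqref{model} and \eqref{equiv}, the metrics $\Phi^*(e^t\omega(t))$ with $e^t\in[e^{t_0}-1,e^{t_0}]$ are uniformly equivalent to $\omega_E$. In case (a) they form such a solution, with $s=e^t$. In case (b), $G$ is itself a stationary solution.
\end{proof}

\subsection{Collapsing estimates}
By \eqref{alg}, we only need upper bounds for $P$ and $V$. Fix a large time $t_0$ and write $\ve=\ve(t_0)\le1$.

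\begin{lemma}\label{lemP}
At time $t_0$ we have $P\le C\ve^{1/3}$ on $K_2$.
\end{lemma}

\begin{proof}
Fix $y\in\ov{D_2}$ and put $b=|\pi-y|^2+t_0-t$. Since $b$ is pulled back from the base and $\tr{\omega}{\omega_B}\le C$, we have $|Lb|\le C$. By \eqref{equiv} and \eqref{alg} there is a constant $M$ with $|P|\le M$. Consider
$$Q=P-\ve^{-2/3}\psi-Mb\quad\text{on }\{|\pi-y|\le1\}\times I,$$
where $I=[t_0-1,t_0]$ in case (a) and $I=\{t_0\}$ in case (b). On this compact set $|\ve^{-2/3}\psi|\le\ve^{1/3}$ and $e^{-t}\le C\ve$.

Take a maximum point of $Q$. If $b\ge1$ there, then $Q\le\ve^{1/3}$. Otherwise $|\pi-y|<1$ and $t>t_0-1$ at this point, and \eqref{diff} gives
$$0\le LQ\le C-\ve^{-2/3}(cE^2-C\ve).$$
Then $E\le C\ve^{1/3}$ at this point, and so $P\le C\ve^{1/3}$ there by \eqref{alg}. In either case $\max Q\le C\ve^{1/3}$. Since $b=0$ on $X_y\times\{t_0\}$, the lemma follows.
\end{proof}

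From now on $t=t_0$, and we put $u=e^t\psi$.

\begin{lemma}\label{lemu}
For all $y\in\ov{D_2}$ we have $\|d(u|_{X_y})\|_{L^2(X_y)}\le C\ve^{1/6}$.
\end{lemma}

\begin{proof}
On $X_y$ consider the K\"ahler metrics $\alpha=\omega_F|_{X_y}$ and $\beta=e^t\omega|_{X_y}=\alpha+\ddbar u$, and put $J=\beta^n/\alpha^n$. If $\mu_1,\dots,\mu_m$ are the nonzero eigenvalues of $\omega_B$ with respect to $\omega$, then $\mu_i\le e^{\mu_i-1}$ and Lemma \ref{lemP} give
$$J=e^h\binom{N}{n}\frac{\omega^n\wedge\omega_B^m}{\omega^N}=e^h\mu_1\cdots\mu_m\le e^P\le1+C\ve^{1/3}.$$
Since $J>0$ and $\int_{X_y}(J-1)\alpha^n=0$, it follows that
$$\int_{X_y}(J-1)^2\alpha^n=\int_{X_y}J(J-1)\alpha^n\le C\ve^{1/3}.$$
Let $\underline u$ be the average of $u$ on $X_y$. Integrating by parts,
$$\int_{X_y}(u-\underline u)(1-J)\alpha^n=\sum_{k=0}^{n-1}\int_{X_y}\sqrt{-1}\de u\wedge\db u\wedge\alpha^k\wedge\beta^{n-1-k}\ge c\|du\|^2_{L^2(X_y)}.$$
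The left side is at most $C\ve^{1/6}\|du\|_{L^2(X_y)}$, by the Cauchy-Schwarz and Poincar\'e inequalities. The Poincar\'e constant is uniform because the $(X_y,\alpha)$ form a smooth compact family of closed connected manifolds.
\end{proof}

\begin{lemma}\label{lemV}
We have $|V|\le C\ve^{1/(6N+12)}$ on $K_1$.
\end{lemma}

\begin{proof}
Fix $x\in K_1$ and work on the ball of Lemma \ref{stretch}. Write $F=\Phi^*\omega_F$, and write $u$ for $u\circ\Phi$. Let $p,q$ denote arbitrary indices and $j>m$ a fiber index. Since $\omega_B$ has no fiber components,
\begin{equation}\label{row}
u_{p\ov j}=G_{p\ov j}-F_{p\ov j},
\end{equation}
so $u_{p\ov j}$ is uniformly Lipschitz. The map $\Phi$ sends each slice $\{z=\mathrm{const}\}$ into a fiber over $D_2$ without changing $w$. Hence Lemma \ref{lemu} and Fubini's theorem give $\|u_{\ov j}\|_{L^2}\le C\ve^{1/6}$ on the ball.

Let $\theta_r$ be a standard mollifier on $\mathbb{C}^N$, supported in the ball of radius $r\le r_0$, so that $\|d\theta_r\|_{L^2}\le Cr^{-N-1}$. Then
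$$|u_{p\ov j}(0)|\le Cr+\left|\int\theta_r\,u_{p\ov j}\right|=Cr+\left|\int(\de_p\theta_r)\,u_{\ov j}\right|\le Cr+Cr^{-N-1}\ve^{1/6}.$$
Choosing $r=r_0\ve^{1/(6N+12)}$ gives $|u_{p\ov j}(0)|\le C\ve^{1/(6N+12)}$.

Finally, $F_{p\ov q}=O(e^{-t/2})$ when $q\le m$, and $\sum_pG^{p\ov j}G_{p\ov j}=1$ for each of the $n$ values of $j$. So by \eqref{row}, at the origin,
$$V=\sum_{p,q}G^{p\ov q}F_{p\ov q}-n=-\sum_{p}\sum_{j>m}G^{p\ov j}u_{p\ov j}+O(e^{-t/2}).$$
Since $e^{-t}\le\ve\le 1$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{alg} and Lemmas \ref{lemP} and \ref{lemV}, we have $E^2\le C\ve^{1/(6N+12)}$ on $K_1$, which is \eqref{goal}. Restricting the bounds of Lemma \ref{stretch} to $\{z=0\}$ gives \eqref{fiberCk}.
\end{proof}

\begin{remark}\label{mixed}
It matters in Lemma \ref{lemV} that $p$ may be a base index. For $m=n=1$, with the identity matrix as the model, the matrix $G=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has the correct determinant, the correct restriction to the fiber and $G^{1\ov1}=1$, and yet $V=1$. In the proof of \cite[Theorem 1.1(i)]{TWY}, the trace of $e^{-t}\ofy$ with respect to $\omega$ is identified with its trace with respect to $\omega|_{X_y}$. The example shows that this step needs an estimate for the mixed components, which Lemma \ref{lemV} supplies.
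\end{remark}

\section{The K\"ahler-Ricci flow}\label{sectflow}

\subsection{Monge-Amp\`ere equations and preliminary estimates}\label{flowprelim}
We recall the setup of Song-Tian \cite{ST2}. For $y\notin S'$ write $\ofy=\omega_0|_{X_y}+\ddbar\rho_y$, with $\int_{X_y}\rho_y\,\omega_0^n=0$. The $\rho_y$ form a smooth function $\rho$ on $X\setminus S$, and we put $\of=\omega_0+\ddbar\rho$.

In the setting of Theorem \ref{main2}, let $\chi$ be $1/\ell$ times the Fubini-Study form on $B$. There is a smooth volume form $\Omega_1$ on $X$ with $\ddbar\log\Omega_1=\chi$, normalized by $\int_X\Omega_1=\binom Nn\int_X\omega_0^n\wedge\chi^m$. The flow is given by
$$\omega=\chi+e^{-t}(\omega_0-\chi)+\ddbar\vp,$$
where
\begin{equation}\label{pma}
\dot\vp+\vp=\log\frac{e^{nt}\omega^N}{\Omega_1},\qquad\vp(0)=0.
\end{equation}
The limit metric is $\omega_B=\chi+\ddbar v$, where $v$ is the bounded $\chi$-plurisubharmonic function on $B$, smooth on $B\setminus S'$, which solves
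\begin{equation}\label{base}
\binom Nn\of^n\wedge\omega_B^m=e^v\Omega_1.
\end{equation}

In the setting of Theorem \ref{main1}, equations \eqref{pma} and \eqref{base} hold with $\chi=\omega_B$, $v=0$ and $\Omega_1=\binom Nn\of^n\wedge\omega_B^m$. Indeed, the standard formula for the Weil-Petersson form (see \cite[Section 4]{To}) gives
$$\ddbar\log(\of^n\wedge\omega_B^m)=-\Ric(\omega_B)+\omega_{\mathrm{WP}}=\omega_B.$$
In particular $-c_1(X)$ is the pullback of a K\"ahler class, as required in \cite{FZ}.

\begin{proposition}[Fong-Zhang, Song-Tian]\label{knownflow}
In either setting, let $K\subset X\setminus S$ be compact. Then:
\begin{enumerate}
\item[(i)] $C_K^{-1}(\chi+e^{-t}\omega_0)\le\omega\le C_K(\chi+e^{-t}\omega_0)$ on $K\times[0,\infty)$.
\item[(ii)] $\vp\to v$ uniformly on $K$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

For (i) see \cite[Theorem 1.1 and Section 6]{FZ}. For (ii) see \cite[Proposition 5.4]{ST2} and its proof, or \cite[Theorem 4.1]{FZ} when $S=\emptyset$.

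\subsection{The case of singular fibers}

\begin{proof}[Proof of Theorem \ref{main2}]
On $X\setminus S$ put
$$\omega_F=\of-\chi,\qquad\psi=\vp-v-e^{-t}\rho.$$
Then $\omega=\omega_B+e^{-t}\omega_F+\ddbar\psi$ and $\omega_F|_{X_y}=\ofy$. By \eqref{base} we have $\Omega=e^v\Omega_1$, so \eqref{pma} says that $h=\dot\psi+\psi$. Over any coordinate ball $D_4\subset B\setminus S'$, the bound \eqref{equiv} follows from \eqref{model} and Proposition \ref{knownflow}(i). Thus case (a) of Theorem \ref{local} applies, and $\ve(t)\to0$ by Proposition \ref{knownflow}(ii).

Cover a given compact set $K'\subset B\setminus S'$ by finitely many of the balls $D_1$. By \eqref{goal}, on $\pi^{-1}(K')$ we have
\begin{equation}\label{pinch}
-\delta(t)\,\omega\le\omega-\omega_B-e^{-t}\omega_F\le\delta(t)\,\omega,\quad\text{with }\delta(t)\to0.
\end{equation}
Since $\omega\le C\omega_0$, this gives $|\omega-\omega_B|_{\omega_0}\le C(\delta(t)+e^{-t})$, proving (i). Restricting \eqref{pinch} to $X_y$ and multiplying by $e^t$ gives $\|e^t\omega|_{X_y}-\ofy\|_{C^0(X_y)}\le C\delta(t)$. Interpolating with the $C^{k+1}$ bound in \eqref{fiberCk}, we obtain
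$$\sup_{y\in K'}\|e^t\omega|_{X_y}-\ofy\|_{C^k(X_y)}\le C_k\,\delta(t)^{1/(k+1)},$$
proving (ii).
\end{proof}

\subsection{The case of a holomorphic submersion}

\begin{proof}[Proof of Theorem \ref{main1}]
The preceding proof applies with $K'=B$. For (i) and (ii) it remains to see that $\psi$ decays exponentially, and we recall the argument of \cite[Theorem 4.1]{FZ}. Let $t$ be large. At a maximum point of $\psi(\cdot,t)$ we have $\omega\le\ti\omega$, so
$$\de_t(e^t\psi)=e^th\le e^t\log\frac{e^{nt}\ti\omega^N}{\Omega}\le C.$$
In the same way $\de_t(e^t\psi)\ge-C$ at a minimum point. Hence $|\psi|\le C(1+t)e^{-t}$, and by \eqref{goal} we may take $\delta(t)=Ce^{-\eta t}$ in \eqref{pinch}. This proves (i) and (ii) for large $t$, and so for all $t\ge0$ after increasing $C$.

For (iii), let $d_t$ and $d_B$ be the distance functions of $\omega(t)$ and $\omega_B$, and let $x,x'\in X$. By \eqref{pinch} and \eqref{model} we have $\omega\ge(1-o(1))\omega_B$, so
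$$d_t(x,x')\ge d_B(\pi(x),\pi(x'))-o(1).$$
Conversely, lift a minimizing geodesic from $\pi(x)$ to $\pi(x')$ to a path which starts at $x$ and is $\omega_0$-orthogonal to the fibers. Its $\omega_0$-length is bounded, so by (i) its $\omega$-length is at most $d_B(\pi(x),\pi(x'))+o(1)$. It ends in the fiber through $x'$, which has diameter $O(e^{-t/2})$. Thus the surjection $\pi$ changes distances by $o(1)$, uniformly in $x$ and $x'$, and (iii) follows.
\end{proof}

\section{Ricci-flat K\"ahler metrics}\label{sectcy}

We now take the setting of Section \ref{introcy}, with $\rho$ and $\of$ defined as in Section \ref{flowprelim}. Write $\omega=\chi+e^{-t}\omega_0+\ddbar\vp$. Both $\omega$ and $\omega_0$ are Ricci-flat, so $\omega^N=c_te^{-nt}\omega_0^N$ for a constant $c_t$. Integrating over $X$ gives
$$c_t=c_\infty+O(e^{-t}),\qquad c_\infty=\binom Nn\frac{\int_X\omega_0^n\wedge\chi^m}{\int_X\omega_0^N}>0.$$
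The limit metric of \cite{ST2,To} is $\omega_B=\chi+\ddbar v$, where $v$ is a bounded $\chi$-plurisubharmonic function on $B$, smooth on $B\setminus S'$, which solves
\begin{equation}\label{basecy}
\binom Nn\of^n\wedge\omega_B^m=c_\infty\omega_0^N.
\end{equation}

\begin{proposition}[Tosatti]\label{knowncy}
With a suitable choice of the additive constants in $\vp$, statements (i) and (ii) of Proposition \ref{knownflow} hold for these Ricci-flat metrics.
\end{proposition}

For (i) see \cite[Theorem 2.2 and Lemma 3.1]{To} and \cite[Lemma 4.1]{GTZ}. For (ii) see \cite[Theorem 4.1]{To}.

\begin{proof}[Proof of Theorem \ref{main3}]
Put $\omega_F=\of$ and $\psi=\vp-v-e^{-t}\rho$, so that $\omega=\omega_B+e^{-t}\omega_F+\ddbar\psi$ on $X\setminus S$. By \eqref{basecy} we have $h=\log(c_t/c_\infty)=O(e^{-t})$. Proposition \ref{knowncy} shows that case (b) of Theorem \ref{local} applies over every coordinate ball $D_4\subset B\setminus S'$, with $\ve(t)\to0$. This gives \eqref{fiberCk} and \eqref{pinch}, from which (i) and (ii) follow as in the proof of Theorem \ref{main2}.
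\end{proof}

\begin{thebibliography}{99}
\bibitem{Ca} Calabi, E. {\em On K\"ahler manifolds with vanishing canonical class}, in {\em Algebraic geometry and topology}, 78--89, Princeton University Press, 1957.
\bibitem{CL} Chu, J., Lee, M.-C. {\em On the H\"older estimate of K\"ahler-Ricci flow}, Int. Math. Res. Not. IMRN 2023, no. 6, 4932--4951.
\bibitem{FZ} Fong, F.T.-H., Zhang, Z. {\em The collapsing rate of the K\"ahler-Ricci flow with regular infinite time singularity}, J. reine angew. Math. {\bf 703} (2015), 95--113.
\bibitem{GTZ} Gross, M., Tosatti, V., Zhang, Y. {\em Collapsing of abelian fibered Calabi-Yau manifolds}, Duke Math. J. {\bf 162} (2013), no. 3, 517--551.
\bibitem{HLT} Hein, H.-J., Lee, M.-C., Tosatti, V. {\em Collapsing immortal K\"ahler-Ricci flows}, arXiv:2405.04208.
\bibitem{HT} Hein, H.-J., Tosatti, V. {\em Higher-order estimates for collapsing Calabi-Yau metrics}, arXiv:1803.06697.
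\bibitem{HT2} Hein, H.-J., Tosatti, V. {\em Smooth asymptotics for collapsing Calabi-Yau metrics}, arXiv:2102.03978.
\bibitem{JS} Jian, W., Shi, Y. {\em A ``boundedness implies convergence'' principle and its applications to collapsing estimates in K\"ahler geometry}, arXiv:1904.11261.
\bibitem{LTZ} Lee, M.-C., Tosatti, V., Zhang, J. {\em Gromov-Hausdorff limits of immortal K\"ahler-Ricci flows}, arXiv:2602.19913.
\bibitem{ShW} Sherman, M., Weinkove, B. {\em Interior derivative estimates for the K\"ahler-Ricci flow}, Pacific J. Math. {\bf 257} (2012), no. 2, 491--501.
\bibitem{ST} Song, J., Tian, G. {\em The K\"ahler-Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. {\bf 170} (2007), no. 3, 609--653.
\bibitem{ST2} Song, J., Tian, G. {\em Canonical measures and K\"ahler-Ricci flow}, J. Amer. Math. Soc. {\bf 25} (2012), no. 2, 303--353.
\bibitem{ST3} Song, J., Tian, G. {\em Bounding scalar curvature for global solutions of the K\"ahler-Ricci flow}, Amer. J. Math. {\bf 138} (2016), no. 3, 683--695.
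\bibitem{TZ} Tian, G., Zhang, Z. {\em On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B {\bf 27} (2006), no. 2, 179--192.
\bibitem{To} Tosatti, V. {\em Adiabatic limits of Ricci-flat K\"ahler metrics}, J. Differential Geom. {\bf 84} (2010), no. 2, 427--453.
\bibitem{To2} Tosatti, V. {\em KAWA lecture notes on the K\"ahler-Ricci flow}, Ann. Fac. Sci. Toulouse Math. (6) {\bf 27} (2018), no. 2, 285--376.
\bibitem{TWY0} Tosatti, V., Weinkove, B., Yang, X. {\em Collapsing of the Chern-Ricci flow on elliptic surfaces}, Math. Ann. {\bf 362} (2015), no. 3-4, 1223--1271.
\bibitem{TWY} Tosatti, V., Weinkove, B., Yang, X. {\em The K\"ahler-Ricci flow, Ricci-flat metrics and collapsing limits}, Amer. J. Math. {\bf 140} (2018), no. 3, 653--698; arXiv:1408.0161.
\bibitem{ToZ} Tosatti, V., Zhang, Y. {\em Infinite time singularities of the K\"ahler-Ricci flow}, Geom. Topol. {\bf 19} (2015), no. 5, 2925--2948.
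\bibitem{Ya} Yau, S.-T. {\em On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.
\bibitem{Ya2} Yau, S.-T. {\em A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. {\bf 100} (1978), no. 1, 197--203.
\end{thebibliography}
\end{document}
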